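\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\Q{\mathcal{Q}}
\def\pt{\mathbf{p}}
\def\SL{\mathrm{SL}(2,\mathbb{Z})}
\def\GL{\mathrm{GL}(2,\mathbb{Z})}
\def\Re{\mathrm{Re}}
\def\val{\mathrm{val}}
\def\op{\mathrm{op}}

\title[Cycle integrals and Diophantine approximation]{Optimal Diophantine bounds for the real part of cycle integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closure of the joint range of the L\'evy constant of a real quadratic irrationality $w$ and the real part of Kaneko's value $\val(w)$ of the modular $j$ function. We do so for every prescribed set of partial quotients. We also find the maximum of $\Re(\val(w))$ below any given Lagrange constant: it is attained only at a metallic mean $\frac{N+\sqrt{N^2+4}}{2}$, up to equivalence. The golden and silver ratio bounds of Bengoechea, Herrero and Imamo\={g}lu are special cases. The results hold for every non-constant weakly holomorphic modular function $f$ for which $f(e^{it})$ is real and increasing on $[\pi/3,\pi/2]$.
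\end{abstract}

\maketitle

\section{Introduction}

Let $j(\tau)=q^{-1}+744+196884q+\cdots$, with $q=e^{2\pi i\tau}$, be the modular invariant for $\SL$. A real quadratic irrationality $w$ determines a closed geodesic on the modular surface, and Kaneko's value $\val(w)$ is the mean of $j$ along it. Its real part depends only on the $\GL$-class of $w$. Throughout, \emph{equivalent} means $\GL$-equivalent. We write
\[\phi_N:=[\overline{N}]=\frac{N+\sqrt{N^2+4}}{2}\qquad (N\geq 1)\]
for the metallic means, so that $\phi:=\phi_1$ is the golden ratio and $\psi:=\phi_2$ is the silver ratio. The numbers $\val(\phi_N)$ are real. On the basis of numerical experiments, Kaneko \cite{Kan09} predicted the following.
\begin{enumerate}
\item[(I)] One always has $\val(\phi)\leq\Re(\val(w))\leq 744$.
\item[(II)] Markov irrationalities satisfy $\Re(\val(w))\leq\val(\psi)$.
\item[(III)] The better $w$ can be approximated by rationals, the larger $\Re(\val(w))$ is.
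\end{enumerate}
He posed the problem of giving (III) a rigorous form and proving it.

The bound $744$ is due to Bengoechea and Imamo\={g}lu \cite{BI20}. The lower bound in (I) and the bound (II) are the two main theorems of Bengoechea, Herrero and Imamo\={g}lu \cite{BHI25b}. In the direction of (III), \cite{BI20} compares two values when the partial quotients of the negative continued fractions differ termwise by a factor of at least $e^{55}$. Continuity properties of $\val$ were established in \cite{BI19,Mur21}, and a related Lyapunov exponent was studied in \cite{BHI25a}. Matsusaka \cite{Mat26} recently showed that the values concentrate at $720$ when geodesics are ordered by length.

In this article we extend (I) and (II) to optimal forms of (III), for two classical measures of rational approximation. If $p_n/q_n$ are the convergents of $w$, its L\'evy constant and its Lagrange constant are
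\[\beta(w):=\lim_{n\to\infty}\frac{\log q_n}{n}\geq\log\phi,\qquad \mu(w):=\limsup_{n\to\infty}\frac{1}{q_n|q_nw-p_n|}\geq\sqrt5 .\]
For instance, $\beta(\phi_N)=\log\phi_N$ and $\mu(\phi_N)=\sqrt{N^2+4}$. Define $\Lambda:[\log\phi,\infty)\to\R$ by requiring that $\Lambda(\log\phi_N)=\val(\phi_N)$ and that $\beta\Lambda(\beta)$ be affine on $[\log\phi_N,\log\phi_{N+1}]$, for all $N\geq1$.

\begin{theorem}\label{thm:levy}
The function $\Lambda$ increases strictly from $\val(\phi)$ to $744$. Every real quadratic irrationality $w$ satisfies
\[\Lambda(\beta(w))\leq\Re(\val(w))\leq 744-\big(744-\val(\phi)\big)\frac{\log\phi}{\beta(w)},\]
with equality on the left if and only if $w$ is equivalent to a metallic mean. The pairs $(\beta(w),\Re(\val(w)))$ are dense in the region defined by these two inequalities.
\end{theorem}

Thus both bounds in (I) are replaced by bounds that are optimal at every value of the L\'evy constant. In particular, the minimum $\val(\phi)$ is attained only on the class of $\phi$. Along a sequence, $\Re(\val(w))\to744$ if and only if $\beta(w)\to\infty$, and $\Re(\val(w))\to\val(\phi)$ if and only if $\beta(w)\to\log\phi$.

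A large Lagrange constant does not force a large value, as is shown by periods made of one large partial quotient and very many $1$'s. The meaningful question for $\mu$ is therefore the upper bound, and we answer it on the whole range.

\begin{theorem}\label{thm:lagrange}
Let $N\geq1$, and let $w$ be a real quadratic irrationality with $\mu(w)<\sqrt{(N+1)^2+4}$. Then $\Re(\val(w))\leq\val(\phi_N)$, with equality if and only if $w$ is equivalent to $\phi_N$.
\end{theorem}

In other words, for every $t\geq\sqrt5$,
\[\max_{\mu(w)\leq t}\Re(\val(w))=\val(\phi_N),\qquad N=\big\lfloor\sqrt{t^2-4}\big\rfloor .\]
Markov irrationalities have $\mu(w)<3$. The case $N=2$ extends (II) to all $w$ with $\mu(w)<\sqrt{13}$, and (II) fails at $\mu(\phi_3)=\sqrt{13}$. Since $\mu(w)^2$ is at most the discriminant of $w$, the displayed formula also gives the maximum over all $w$ of discriminant at most $t^2$.

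Our third result treats arbitrary restrictions on the partial quotients. For $\A\subseteq\N=\{1,2,\ldots\}$, let $\Q(\A)$ be the set of real quadratic irrationalities whose period has all its entries in $\A$.

\begin{theorem}\label{thm:alphabet}
Let $\A\subset\N$ be finite, with least element $m$ and largest element $M>m$. The closure of
\[\big\{\big(\beta(w),\ \beta(w)\Re(\val(w))\big):w\in\Q(\A)\big\}\]
is a convex polygon. Its vertices are the points given by $w=\phi_a$ for $a\in\A$ and by $w=[\overline{M;m}]$. The closure of $\{\Re(\val(w)):w\in\Q(\A)\}$ is the interval $[\val(\phi_m),\val(\phi_M)]$, except when $(m,M)$ is $(1,3)$ or $(1,4)$. In these two cases the right endpoint is $\val([\overline{M;1}])$ instead.
\end{theorem}

The proofs start from the integral formula of \cite{BHI25a,BHI25b}. We rewrite it so that $(744-\Re(\val(w)))\beta(w)$ becomes the mean of one function $\rho$ over the logarithms of the complete quotients of $w$ and of its reversal. This shape is reminiscent of Zagier's limit formula \cite{Zag75}. The main new fact is that $\rho$ is concave, which already gives the lower bound in (I) by Jensen's inequality. Moreover, $\rho$ can be compared with $\sinh u/(2\cosh u+1)$, and this reduces Theorem \ref{thm:lagrange} to inequalities between elementary functions. We borrow two devices from \cite{BHI25b}: matching a term of the wrong sign with the next complete quotient, and integrating a monotone function against a function with one sign change. The imaginary part of $\val$ is not considered here.

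\subsection{Outline of the paper}
Section \ref{sec:general} states the results for general modular functions, as Theorems \ref{thm:first} and \ref{thm:second}, and deduces the three theorems above. Section \ref{sec:formula} introduces $\rho$. Sections \ref{sec:first} and \ref{sec:second} prove the two general theorems. Three lemmas on auxiliary functions are proved in the appendix.

\section{Cycle integrals of general modular functions}\label{sec:general}

We call a weakly holomorphic modular function $f$ for $\SL$ \emph{admissible} if it is non-constant and $f(e^{it})$ is real and increasing for $t\in[\pi/3,\pi/2]$. The function $j$ is admissible. Let $C_w$ be the closed geodesic attached to $w$ and $ds$ the hyperbolic arc length, and put
\[\val_f(w):=\int_{C_w}f\,ds\Big/\int_{C_w}ds .\]
The real part of $\val_f$ is $\GL$-invariant. The numbers $\val_f(\phi_N)$ are real, because $\phi_N$ is fixed by a matrix of determinant $-1$; see \cite[Lemma 3.1]{BHI25b}. (In \cite{BHI25b} the function $f$ is also non-negative on the arc. This can be arranged by adding a constant.)

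Let $c_f$ be the constant Fourier coefficient of $f$, and set
\[\delta(w):=\big(c_f-\Re(\val_f(w))\big)\beta(w),\qquad \pt(w):=(\beta(w),\delta(w))\in\R^2 .\]

\begin{theorem}\label{thm:first}
Let $f$ be admissible, and let $\A\subseteq\N$ have least element $m$.
\begin{enumerate}
\item[$(i)$] The points $\pt(\phi_N)$ lie on the graph of a bounded, strictly increasing and strictly concave function $\rho:[0,\infty)\to\R$ with $\rho(0)=0$.
\item[$(ii)$] If $\A$ has a largest element $M>m$, then the closure of $\pt(\Q(\A))$ is the convex polygon with vertices $\pt(\phi_a)$, $a\in\A$, and $\pt([\overline{M;m}])$. If $a<b$ are consecutive in $\A$ and $w\in\Q(\A)$, then $\pt(w)$ lies on the side joining $\pt(\phi_a)$ to $\pt(\phi_b)$ only when $w$ is equivalent to $\phi_a$ or $\phi_b$.
\item[$(iii)$] If $\A$ is infinite, then the closure of $\pt(\Q(\A))$ is
\[\{(\beta,\delta):\ \beta\geq\log\phi_m,\ \ \rho(\log\phi_m)\leq\delta\leq\rho_\A(\beta)\},\]
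where $\rho_\A$ is the piecewise affine interpolation of $\rho$ at the points $\log\phi_a$, $a\in\A$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:second}
Let $f$ be admissible, let $N\geq1$, and let $w$ be a real quadratic irrationality not equivalent to $\phi_N$. Then $\Re(\val_f(w))<\val_f(\phi_N)$ in each of the following cases:
\begin{enumerate}
\item[$(a)$] $\mu(w)<\sqrt{(N+1)^2+4}$;
\item[$(b)$] $w\in\Q(\{2,\ldots,N\})$;
\item[$(c)$] $w\in\Q(\{1,\ldots,N\})$ and $N\notin\{3,4,5,6\}$.
\end{enumerate}
\end{theorem}

We now take $f=j$ and deduce the results of the introduction. Theorem \ref{thm:lagrange} is Theorem \ref{thm:second}$(a)$.

Next, $\Lambda(\beta)=744-\rho_\N(\beta)/\beta$. By Theorem \ref{thm:first}$(i)$, the function $\rho_\N$ is bounded, and each of its affine pieces extends to a line that is positive at $0$. Hence $\rho_\N(\beta)/\beta$ decreases strictly to $0$. Theorem \ref{thm:levy} then follows from $(iii)$ with $\A=\N$, and its equality case follows from $(ii)$.

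Finally, the first assertion of Theorem \ref{thm:alphabet} is $(ii)$ after a linear change of coordinates. The function $744-\delta/\beta$ maps the polygon onto an interval and takes its extreme values at vertices. The endpoints are thus $\val(\phi_m)$ and the larger of $\val(\phi_M)$ and $\Re(\val([\overline{M;m}]))$. By Theorem \ref{thm:second}$(b)$ and $(c)$, the larger one is $\val(\phi_M)$ unless $m=1$ and $3\leq M\leq6$. These four cases are decided by the following values from \cite[Tables 1 and 2]{Kan09}. No computed cycle integral is used elsewhere in the paper.
\[
\begin{array}{c|cccc}
M&3&4&5&6\\ \hline
\val(\phi_M)&713.2227\ldots&715.8658\ldots&717.9165\ldots&719.5292\ldots\\
\val([\overline{M;1}])&713.2461\ldots&715.8764\ldots&717.8834\ldots&719.4559\ldots
\end{array}
\]

\section{A formula for $\delta(w)$}\label{sec:formula}

Fix an admissible $f$. After passing to an equivalent number, we may assume that $w=[\overline{a_1;a_2,\ldots,a_\ell}]$ with $\ell$ even. Indices are read modulo $\ell$. Put
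\[v_i:=[a_i;a_{i+1},a_{i+2},\ldots],\qquad v_i^*:=[a_i;a_{i-1},a_{i-2},\ldots].\]
The $v_i$ are the complete quotients of $w$, and the $v_i^*$ are those of $w^\op:=[\overline{a_\ell;\ldots,a_1}]$. For a function $g$ on $[0,\infty)$ we write
\[\langle g\rangle_w:=\frac1{2\ell}\sum_{i=1}^\ell\big(g(\log v_i)+g(\log v_i^*)\big).\]
The products $v_1\cdots v_\ell$ and $v_1^*\cdots v_\ell^*$ both equal the largest eigenvalue $\varepsilon$ of the matrix of the period, and $C_w$, traversed according to this period, has length $2\log\varepsilon$ \cite[Proposition 3.2]{BHI25b}. Since $q_{n\ell}$ grows like $\varepsilon^n$, we have $\beta(w)=\ell^{-1}\log\varepsilon$. Consequently
\begin{equation}\label{eq:affine}
\langle l\rangle_w=l(\beta(w))\quad\text{for every affine function } l .
\end{equation}
We use the following formula from \cite[Proposition 2.15]{BHI25a}; see also \cite[Section 3]{BHI25b}. With $F(x,t):=x/(1+x^2-2x\cos t)$,
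\begin{equation}\label{eq:BHI}
2\ell\beta(w)\Re(\val_f(w))=\int_{\pi/3}^{2\pi/3}f(e^{it})\sin t\,\big(S_F(w,t)+S_F(w^\op,t)\big)\,dt,
\end{equation}
where $S_F(w,t):=\sum_{i=1}^\ell\sum_{n=1}^{a_i}F(n+1/v_{i+1},t)$. The formula also holds for constant $f$.

For $0<c\leq1/2$ put $s:=\sqrt{1-c^2}$ and $\tau_c:=c+is$. For $x\geq0$ let
\[L_c(x):=\log\left|\frac{x+\tau_c}{x-\tau_c}\right|=\frac12\log\frac{1+x^2+2cx}{1+x^2-2cx}\]
and
\begin{equation}\label{eq:h}
h_c(x):=L_{1/2}(x)-\frac{L_c(x)}{2c}=\frac12\sum_{k\geq1}\frac{4^{-k}-c^{2k}}{2k+1}\left(\frac{2x}{1+x^2}\right)^{2k+1}.
\end{equation}
The function $h_c$ and its derivatives are $O(x^{-3})$ at infinity, uniformly in $c$. We may therefore define smooth bounded functions
\[R_c(x):=\sum_{n\geq1}h_c(x+n),\qquad \rho_c(u):=R_c(e^{-u})-R_c(e^u),\qquad \rho(u):=\int_0^{1/2}\rho_c(u)\,d\nu(c),\]
where $d\nu(c):=-2c\,\frac{d}{dc}f(\tau_c)\,dc$. As $f$ is admissible, $\nu$ is a finite non-zero positive measure on $(0,1/2)$.

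\begin{prop}\label{prop:formula}
We have $\delta(w)=\langle\rho\rangle_w$.
\end{prop}

\begin{proof}
Invariance under $\tau\mapsto-1/\tau$ gives $f(e^{i(\pi-t)})=f(e^{it})$. Hence, on $[\pi/3,2\pi/3]$,
\[f(e^{it})=f(\tau_{1/2})+\int_0^{1/2}\mathbf 1_{\{|\cos t|<c\}}\,\frac{d\nu(c)}{2c}.\]
Integrating $f(\tau)\,d\tau$ along the arc from $e^{2\pi i/3}$ to $e^{2\pi i/3}+1$ gives
\[c_f=\int_{\pi/3}^{2\pi/3}f(e^{it})\sin t\,dt=f(\tau_{1/2})+\int_0^{1/2}d\nu(c).\]
The integral of $F(x,t)\sin t$ over $\{|\cos t|<c\}$ is $L_c(x)$. It follows that
\[\int_{\pi/3}^{2\pi/3}\big(c_f-f(e^{it})\big)F(x,t)\sin t\,dt=\int_0^{1/2}h_c(x)\,d\nu(c).\]
Since $v_i=a_i+1/v_{i+1}$, we also have
\[\sum_{i=1}^\ell\sum_{n=1}^{a_i}h_c(n+1/v_{i+1})=\sum_{i=1}^\ell\big(R_c(1/v_{i+1})-R_c(v_i)\big)=\sum_{i=1}^\ell\rho_c(\log v_i).\]
The same holds for $w^\op$, and the proposition follows from \eqref{eq:BHI}.
\end{proof}

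We compare $\rho$ with a function $\rho_*$ that does not depend on $f$. With $X:=2\cosh u$, this function and its derivatives are
\begin{equation}\label{eq:model}
\rho_*(u):=\frac{\sinh u}{X+1},\qquad \rho_*'(u)=\frac{X+4}{2(X+1)^2},\qquad \rho_*''(u)=-\frac{(X+7)\sinh u}{(X+1)^3}.
\end{equation}
The next lemma is the analytic core of the paper. It is proved in the appendix.

\begin{lemma}\label{lem:rho}
The function $\rho$ has the following properties.
\begin{enumerate}
\item[$(i)$] The quotient $G:=\rho''/\rho_*''$ is decreasing on $(0,\infty)$, and $G\geq\rho'(0)>0$.
\item[$(ii)$] $\rho'(2\log\phi)\geq\frac12\rho'(0)$.
\item[$(iii)$] $\lim_{u\to\infty}\rho(u)>2\rho(\log\phi)$.
\end{enumerate}
\end{lemma}

By $(i)$, $\rho$ is strictly concave on $[0,\infty)$. Being bounded, it is strictly increasing, and $\rho'(u)\to0$ as $u\to\infty$. Clearly $\rho(0)=0$, and Proposition \ref{prop:formula} gives $\delta(\phi_N)=\rho(\log\phi_N)$. This proves Theorem \ref{thm:first}$(i)$.

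\section{Proof of Theorem \ref{thm:first}}\label{sec:first}

Let $\A$ be finite with extreme elements $m<M$. If $l$ is affine and $g:=\rho-l$, then \eqref{eq:affine} and Proposition \ref{prop:formula} give
\[\delta(w)-l(\beta(w))=\langle g\rangle_w .\]
The set $\Q(\A)$ is stable under reversal of the period. So, to place $\pt(\Q(\A))$ on one side of the graph of $l$, it suffices to find the sign of $\sum_i g(\log v_i)$ for all $w\in\Q(\A)$. We do this for each side of the polygon.

\subsection{First step: the upper sides}\label{sec:upper}

Let $a<b$ be consecutive in $\A$, and let the graph of $l$ pass through $\pt(\phi_a)$ and $\pt(\phi_b)$. Then $g$ is strictly concave and vanishes at $\log\phi_a$ and $\log\phi_b$. Thus $g(\log v_i)>0$ exactly when $\phi_a<v_i<\phi_b$, and in that case $a_i\in\{a,b\}$.

If $a_i=a$, then $v_{i+1}<\phi_a$ and $v_iv_{i+1}=av_{i+1}+1<\phi_a^2$. Since $g$ lies below its tangent at $\log\phi_a$, which has positive slope,
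\[g(\log v_i)+g(\log v_{i+1})\leq g'(\log\phi_a)\log\frac{v_iv_{i+1}}{\phi_a^2}<0 .\]
If $a_i=b$, then $v_{i+1}>\phi_b$ and $v_iv_{i+1}>\phi_b^2$. The tangent at $\log\phi_b$ has negative slope, and the sum of the two terms is again negative.

In both cases $v_{i+1}\notin(\phi_a,\phi_b)$, so the pairs $\{i,i+1\}$ just formed are disjoint. All remaining terms are non-positive. Hence $\sum_ig(\log v_i)\leq0$. Equality forces every $v_i$ to be $\phi_a$ or $\phi_b$, and then $w$ is $\phi_a$ or $\phi_b$. This also proves the last assertion of $(ii)$.

\subsection{Second step: the functions $\Sigma_a$}

For $a\in\N$ we measure the contribution of two consecutive complete quotients $a+1/y$ and $y$ as a function of the logarithm of their product:
\[\Sigma_a(t):=\rho(\log y)+\rho\big(\log(a+1/y)\big),\qquad t=\log(ay+1),\quad y\geq1 .\]
The value $y=\phi_a$ corresponds to $t_a:=2\log\phi_a$. The following lemma is proved in the appendix.

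\begin{lemma}\label{lem:Sigma}
Let $a\in\N$.
\begin{enumerate}
\item[$(i)$] The function $\Sigma_a$ is concave on $[\log(a+1),t_a]$. This remains true if $\rho$ is replaced by $\rho_*$.
\item[$(ii)$] The slope $(\Sigma_a(t)-\Sigma_a(t_a))/(t-t_a)$ is decreasing for $t>t_a$.
\end{enumerate}
\end{lemma}

\subsection{Third step: the two lower sides}

Put $\omega:=[\overline{M;m}]$ and $\omega':=[\overline{m;M}]$. These are the largest and the smallest continued fractions with entries in $[m,M]$. So $\omega'\leq v_i\leq\omega$ for all $i$, and $\omega'<\phi_m<\phi_M<\omega$. From $\omega\omega'=m\omega+1=M\omega'+1$ we get
\begin{equation}\label{eq:between}
\log\phi_m<\beta(\omega)=\tfrac12(\log\omega+\log\omega')<\log\phi_M .
\end{equation}

Let $a\in\{m,M\}$, and let the graph of $l$ pass through $\pt(\phi_a)$ and $\pt(\omega)$. Then
\[g(\log\phi_a)=0,\qquad g(\log\omega)+g(\log\omega')=0 .\]
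We show that $\sum_ig(\log v_i)\geq0$. The chord of $g$ over $[\log\omega',\log\omega]$ vanishes at the midpoint $\beta(\omega)$, and by concavity it is non-positive at $\log\phi_a$. In view of \eqref{eq:between}, this gives $g(\log\omega')\geq0$ if $a=M$, and $g(\log\omega)\geq0$ if $a=m$.

Suppose $a=M$. Then $g\geq0$ on $[\log\omega',\log\phi_M]$. A negative term therefore has $v_i>\phi_M$, so that $a_i=M$ and $y:=v_{i+1}\in[\omega',\phi_M)$. We have
\begin{equation}\label{eq:pair}
g(\log v_i)+g(\log v_{i+1})=\Sigma_a(t)-2l(t/2),\qquad t=\log(ay+1).
\end{equation}
The right-hand side vanishes at $y=\omega'$ and at $y=\phi_M$. By Lemma \ref{lem:Sigma}$(i)$ it is non-negative in between.

Suppose $a=m$. Then $g\geq0$ on $[\log\phi_m,\log\omega]$. A negative term has $v_i<\phi_m$, so that $a_i=m$ and $y:=v_{i+1}\in(\phi_m,\omega]$. Again \eqref{eq:pair} holds, and its right-hand side vanishes at $y=\phi_m$ and at $y=\omega$. By Lemma \ref{lem:Sigma}$(ii)$ it is non-negative in between.

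In each case the second member of a pair is not a negative term. The pairs are thus disjoint, and $\sum_ig(\log v_i)\geq0$.

\subsection{Fourth step: completing the proof}

The points $\pt(\phi_a)$, $a\in\A$, lie on a strictly concave graph. By \eqref{eq:between} and Section \ref{sec:upper}, applied to the set $\{m,M\}$, the point $\pt(\omega)$ lies strictly below the segment from $\pt(\phi_m)$ to $\pt(\phi_M)$. These points are therefore the vertices of a convex polygon. The first and third steps show that this polygon contains $\pt(\Q(\A))$.

To prove $(ii)$ it remains to see that the closure of $\pt(\Q(\A))$ is convex. Let $w_1,w_2\in\Q(\A)$ and $0<\theta<1$. Form a period from many copies of the period of $w_1$ followed by many copies of that of $w_2$. Let its length tend to infinity, with the proportion occupied by the first part tending to $\theta$. All complete quotients lie in $[1,M+1]$, and each is determined up to $O(2^{-d})$ by its first $d$ entries. So the resulting numbers $w$ satisfy
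\[\langle g\rangle_w\to\theta\langle g\rangle_{w_1}+(1-\theta)\langle g\rangle_{w_2}\]
for every continuous $g$. Hence $\pt(w)\to\theta\pt(w_1)+(1-\theta)\pt(w_2)$, as required.

Now let $\A$ be infinite. The closure of $\pt(\Q(\A))$ is the closure of the increasing union of the polygons attached to $\A\cap[1,M]$, for $M\in\A$ with $M>m$. The slope in Lemma \ref{lem:Sigma}$(ii)$ tends to $0$ because $\rho$ is bounded, so it is non-negative. This gives $\delta([\overline{M;m}])\geq\rho(\log\phi_m)$. Thus all vertices of these polygons lie in the closed convex region described in $(iii)$. Conversely, the closure is convex and contains the graph of $\rho_\A$. It also contains the horizontal half-line starting at $\pt(\phi_m)$, which is the limit of the segments from $\pt(\phi_m)$ to $\pt(\phi_M)$. This proves $(iii)$. \qed

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}

\subsection{First step: a reduction}

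The following lemma removes the dependence on $f$.

\begin{lemma}\label{lem:transfer}
Let $b:=\log\phi_N$. If $\langle\rho_*\rangle_w>\beta(w)\rho_*(b)/b$, then $\Re(\val_f(w))<\val_f(\phi_N)$ for every admissible $f$.
\end{lemma}

\begin{proof}
For $t\geq0$ let
\[T(t):=\langle\min(\,\cdot\,,t)\rangle_w-\frac{\beta(w)}{b}\min(b,t).\]
This function vanishes at $0$, is concave on $[0,b]$, and is non-positive on $[b,\infty)$. So there is $t_0\in[0,b]$ with $T\geq0$ on $[0,t_0]$ and $T\leq0$ on $(t_0,\infty)$. We have $\rho(u)=\int_0^\infty\min(u,t)|\rho''(t)|\,dt$, and likewise for $\rho_*$. The hypothesis thus says that $\int_0^\infty T|\rho_*''|\,dt>0$. In particular $t_0>0$. By Lemma \ref{lem:rho}$(i)$,
\[\langle\rho\rangle_w-\beta(w)\frac{\rho(b)}b=\int_0^\infty T\,G\,|\rho_*''|\,dt\geq G(t_0)\int_0^\infty T\,|\rho_*''|\,dt>0 .\]
By Proposition \ref{prop:formula}, the left-hand side is $\beta(w)\big(\val_f(\phi_N)-\Re(\val_f(w))\big)$.
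\end{proof}

Put
\[p(x):=2\rho_*(\log x)=\frac{x^2-1}{x^2+x+1},\qquad \lambda_N:=\frac{p(\phi_N)}{\log\phi_N}=\frac{N}{(1+\sqrt{N^2+4})\log\phi_N},\]
and $P_N(x):=p(x)-\lambda_N\log x$. Since $\rho_*$ is strictly concave, $\lambda_N$ decreases with $N$, and $P_N>0$ on $(1,\phi_N)$. Perron's formula (see \cite[Chapter 1]{Aig13}) reads
\begin{equation}\label{eq:perron}
\mu(w)=\max_i\big(v_i+1/v^*_{i-1}\big)=\max_i\big(v_i^*+1/v_{i+1}\big).
\end{equation}
The hypotheses of Theorem \ref{thm:second} are thus invariant under $w\mapsto w^\op$. By Lemma \ref{lem:transfer}, it suffices to show that they imply
\begin{equation}\label{eq:goal}
\sum_{i=1}^\ell P_N(v_i)>0 .
\end{equation}

\subsection{Second step: the partial quotients}

In all three cases we have $a_i\leq N$ for every $i$. Only case $(a)$ needs an argument. Let $x$ be the largest of all the numbers $v_i$ and $v_i^*$. Then $\mu(w)\geq x+1/x$ by \eqref{eq:perron}. Also $x\geq v_i\geq a_i+1/x$, so $x\geq\phi_{a_i}$. Therefore $\mu(w)\geq\sqrt{a_i^2+4}$, which gives $a_i\leq N$.

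For $N=1$ there is now nothing to prove, so we assume $N\geq2$. For every $i$ we have $v_i\neq\phi_N$ and
\begin{equation}\label{eq:vmin}
v_i\geq[\overline{1;N}]>\frac{N+2}{N+1}.
\end{equation}

\subsection{Third step: the function $Q_N$}

For $1\leq y\leq\phi_N$ let
\[Q_N(y):=P_N(y)+P_N(N+1/y)=p(y)+p(N+1/y)-\lambda_N\log(Ny+1).\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:Q}
The following hold.
\begin{enumerate}
\item[$(i)$] If $N=2$ or $N\geq7$, then $Q_N(y)>0$ for $[\overline{1;N}]\leq y<\phi_N$.
\item[$(ii)$] If $3\leq N\leq6$, then $Q_N(y)>0$ for $\frac{2N+3}{2N+1}\leq y<\phi_N$.
\item[$(iii)$] If $N\in\{3,4\}$, then $Q_N(y)+Q_N(z)>0$ for $\frac{N+2}{N+1}\leq y\leq\phi_N$ and $\frac43\leq z\leq2$.
\end{enumerate}
\end{lemma}

\subsection{Fourth step: completing the proof}

If $v_i>\phi_N$, then $a_i=N$ and $v_{i+1}<\phi_N$, and we call $(i,i+1)$ a \emph{pair}. Distinct pairs are disjoint. A pair contributes $Q_N(v_{i+1})$ to \eqref{eq:goal}, and every index outside the pairs contributes a positive term. If $N=2$ or $N\geq7$, then \eqref{eq:goal} follows from \eqref{eq:vmin} and Lemma \ref{lem:Q}$(i)$. This covers case $(c)$.

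Let $3\leq N\leq6$. Call a pair $(i,i+1)$ \emph{bad} if $v_{i+1}<\frac{2N+3}{2N+1}$. By Lemma \ref{lem:Q}$(ii)$, every other pair contributes a positive amount. In case $(b)$ there are no bad pairs, and we are done.

In case $(a)$, let $(i,i+1)$ be bad. Then $a_{i+1}=1$ and
\[v_{i+2}=\frac1{v_{i+1}-1}>N+\frac12>\phi_N .\]
So $(i+2,i+3)$ is a pair, and $v_{i+3}<2$. Moreover, $v^*_{i+1}=[1;N,\ldots]<1+1/N$. By \eqref{eq:perron},
\[N+\frac1{v_{i+3}}+\frac N{N+1}<\mu(w)<\sqrt{(N+1)^2+4}<N+1+\frac2{N+1}.\]
Hence $(N+1)/3<v_{i+3}<2$. This forces $N\in\{3,4\}$ and $v_{i+3}\in(4/3,2)$. In particular, the pair $(i+2,i+3)$ is not bad. By \eqref{eq:vmin} and Lemma \ref{lem:Q}$(iii)$, the two pairs together contribute a positive amount. Distinct bad pairs are matched in this way with distinct pairs that are not bad. This proves \eqref{eq:goal}, and with it the theorem. \qed

\section*{Appendix: Proofs of the auxiliary lemmas}
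\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The assertions of Lemma \ref{lem:rho} are preserved by integration against $\nu$. In A.1--A.3 we therefore fix $c\in(0,1/2)$ and prove them for $\rho_c$. Note that $\sqrt3/2<s<1$.

\subsection*{A.1.~An integral representation}

We start from the classical Fourier transform (see \cite[3.983]{GR})
\[\int_\R\frac{\sin(2\pi c)\,e^{-i\eta t}}{\cosh(2\pi\eta)+\cos(2\pi c)}\,d\eta=\frac{\sinh(ct)}{\sinh(t/2)}.\]
It shows that
\[k(\eta):=\frac{\sin(2\pi c)}{2c\,\big(\cosh(2\pi(\eta-s))+\cos(2\pi c)\big)}=\frac{\sin(2\pi c)}{4c\,\big(\cosh^2(\pi(\eta-s))-\sin^2(\pi c)\big)}\]
is a probability density on $\R$. We write $\E$ for integration against $k(\eta)\,d\eta$, and we put $\kappa:=\frac14+\eta^2$. For $x\geq0$,
\begin{align*}
\sum_{n\geq1}L_c'(x+n)&=\Re\sum_{n\geq1}\left(\frac1{x+n+c+is}-\frac1{x+n-c+is}\right)\\
&=-\Re\int_0^\infty e^{-(x+\frac12+is)t}\,\frac{\sinh(ct)}{\sinh(t/2)}\,dt
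=-2c\,\E\left[\frac{x+\frac12}{x^2+x+\kappa}\right].
\end{align*}
The corresponding sum for $L_{1/2}$ telescopes to $-(x+\frac12)/(x^2+x+1)$. Since $R_c$ vanishes at infinity, we obtain
\begin{equation}\label{eq:rep}
R_c(x)=\frac12\E\left[\log\frac{x^2+x+\kappa}{x^2+x+1}\right],\qquad
\rho_c(\log x)=\frac12\E\left[\log\frac{\kappa x^2+x+1}{x^2+x+\kappa}\right].
\end{equation}
The density $k$ decays exponentially, so we may differentiate under $\E$. Put $x=e^u$, $X=x+1/x$ and
\[\Delta:=x^{-2}(x^2+x+\kappa)(\kappa x^2+x+1)=\kappa X^2+(\kappa+1)X+\kappa^2-2\kappa+2 .\]
Then
\begin{align}
\rho_c'(u)&=\E\left[\frac{(\kappa-1)(X+2\kappa+2)}{2\Delta}\right],\label{eq:d1}\\
\rho_c''(u)&=-\sinh u\ \E\left[\frac{\kappa(\kappa-1)\big(X^2+4(\kappa+1)X+\kappa+6\big)}{\Delta^2}\right].\label{eq:d2}
\end{align}

We have $R_c(x)-R_c(x+1)=h_c(x+1)$ and $h_c'(1)=0$. Therefore $\rho_c'(0)=-2R_c'(1)=-2R_c'(0)$. The partial fraction expansion of the cotangent gives $\sum_{n\geq1}L_c'(n)=\pi\Re\cot(\pi\tau_c)-c$, and hence $R_c'(0)=-\frac{\pi}{2c}\Re\cot(\pi\tau_c)$. Together with \eqref{eq:rep}, this yields
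\begin{equation}\label{eq:zero}
\rho_c'(0)=\E\left[\frac{\kappa-1}{\kappa+2}\right]=\E\left[\frac{\kappa-1}{\kappa}\right]=\frac{\pi\sin(2\pi c)}{c\,\big(\cosh(2\pi s)-\cos(2\pi c)\big)}>0 .
\end{equation}

\subsection*{A.2.~Proof of Lemma \ref{lem:rho}$(i)$}

For $X\geq2$ set
\begin{gather*}
\zeta:=1-\frac1\kappa,\qquad \alpha(X):=\frac{4X+1}{(X+1)(X+7)},\\
A:=1+(\kappa-1)\alpha(X),\qquad B:=\frac{\Delta}{\kappa(X+1)^2}=1-\frac{\zeta\,(X+2-\kappa)}{(X+1)^2}.
\end{gather*}
By \eqref{eq:model} and \eqref{eq:d2},
\[\rho_c''/\rho_*''=\E[\zeta AB^{-2}].\]
The numerator of $\alpha'(X)$ is $-2(2X+5)(X-2)$. So $\alpha$ is decreasing, $0<\alpha\leq1/3$ and $A>0$. Further,
\[\zeta\,(X+2-\kappa)=X+3-\kappa-\frac{X+2}\kappa\leq\big(\sqrt{X+2}-1\big)^2\leq\frac{(X+1)^2}9 .\]
Thus $B\geq8/9$ always, while $B\leq1$ for $1\leq\kappa\leq4$. By dominated convergence and \eqref{eq:zero}, $\E[\zeta AB^{-2}]$ tends to $\E[\zeta]=\rho_c'(0)>0$ as $X\to\infty$. It remains to show that this expectation decreases with $X$.

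We compute
\[-\partial_X(\zeta AB^{-2})=-\frac{\zeta(\kappa-1)\alpha'(X)}{B^2}+\frac{2\zeta^2A\,(X+3-2\kappa)}{B^3(X+1)^3}\geq\frac{2}{(X+1)^3}\cdot\frac{\zeta^2A\,(5-2\kappa)}{B^3}.\]
The last expression is negative only for $\kappa>5/2$, that is, for $|\eta|>3/2$. Let $A_0:=1+\frac32\alpha$ be the value of $A$ at $\kappa=5/2$. Then $A/A_0=1+(\kappa-\frac52)\alpha/A_0$ with $\alpha/A_0\leq2/9$. Hence, for all $\kappa$,
\[\zeta^2A\,(5-2\kappa)\geq\tfrac29A_0\,r(\kappa),\qquad r(\kappa):=\zeta^2(\kappa+2)(5-2\kappa).\]
We discard the range $-3/2\leq\eta\leq1$ and use the bounds on $B$. It then suffices to prove that
\begin{equation}\label{eq:suff}
\int_1^{3/2}r(\kappa)k(\eta)\,d\eta>\left(\frac98\right)^3\int_{3/2}^\infty|r(\kappa)|\big(k(\eta)+k(-\eta)\big)\,d\eta .
\end{equation}

For $\eta\geq1$ we have
\[\frac{k(-\eta)}{k(\eta)}\leq\frac{\cosh^2(\pi(\eta-s))}{\cosh^2(\pi(\eta+s))}\leq4e^{-4\pi s}<10^{-4}\]
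and
\[-\frac{k'(\eta)}{k(\eta)}\geq2\pi\tanh(\pi(\eta-s))\geq2\pi\tanh(\pi(\eta-1)).\]
So $k(\eta)\cosh^2(\pi(\eta-1))$ is decreasing on $[1,\infty)$. Comparing it with its value at $3/2$, we see that \eqref{eq:suff} follows from $I_1>1.43\,I_2$, where
\[I_1:=\int_1^{3/2}\frac{r(\kappa)\,d\eta}{\cosh^2(\pi(\eta-1))},\qquad I_2:=\int_{3/2}^\infty\frac{|r(\kappa)|\,d\eta}{\cosh^2(\pi(\eta-1))}.\]
These two integrals depend on neither $c$ nor $X$.

On $1<\kappa<5/2$ the function $r$ is a product of positive concave functions. It is thus log-concave, and its minimum on a subinterval is taken at an endpoint. Its values at $\eta=1$, $1.1$ and $1.4$ are $0.325$, $0.714\ldots$ and $0.731\ldots$. Since $\tanh(\pi/10)=0.3042\ldots$ and $\tanh(2\pi/5)=0.8501\ldots$, we get
\[I_1\geq\frac{0.32\cdot0.304+0.71\cdot0.545}{\pi}>0.15 .\]
In $I_2$ write $\eta=\frac32+t$, so that $\kappa=\frac52+z$ with $z=3t+t^2$. The function $\zeta^2(\kappa+2)=\kappa-3/\kappa+2/\kappa^2$ is concave for $\kappa\geq2$. Its tangent at $5/2$ gives $|r(\kappa)|\leq2z(1.62+1.224z)$. Also
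\begin{align*}
\int_0^\infty ze^{-2\pi t}dt&=\frac3{(2\pi)^2}+\frac2{(2\pi)^3}<0.0841,\\
\int_0^\infty z^2e^{-2\pi t}dt&=\frac{18}{(2\pi)^3}+\frac{36}{(2\pi)^4}+\frac{24}{(2\pi)^5}<0.0982 .
\end{align*}
Using $\cosh^{-2}(\pi(t+\frac12))\leq4e^{-\pi}e^{-2\pi t}$, we find
\[I_2\leq4e^{-\pi}\,(3.24\cdot0.0841+2.448\cdot0.0982)<0.09 .\]
Thus $1.43\,I_2<0.13<I_1$, as required. \qed

\subsection*{A.3.~Proof of Lemma \ref{lem:rho}$(ii)$ and $(iii)$}

At $u=2\log\phi$ we have $X=3$ and $\Delta=\kappa^2+10\kappa+5$. The integrand of \eqref{eq:d1} then satisfies
\[\frac{(\kappa-1)(2\kappa+5)}{2\Delta}-\frac{27}{64}\cdot\frac{\kappa-1}{\kappa+2}-\frac5{64}\cdot\frac{\kappa-1}\kappa=\frac{(\kappa-1)^2(16\kappa^2-5\kappa+25)}{32\kappa(\kappa+2)\Delta}\geq0 .\]
Applying $\E$ and using \eqref{eq:zero} gives $(ii)$.

For $(iii)$, note that $2x/(1+x^2)$ takes the values $1$, $2/\sqrt5$ and $4/5$ at $x=1$, $\phi$ and $2$. The middle value is the geometric mean of the other two. The coefficients in \eqref{eq:h} are positive, so $h_c(1)+h_c(2)\geq2h_c(\phi)$. Finally, $\rho_c(\log\phi)=R_c(\phi-1)-R_c(\phi)=h_c(\phi)$, whereas $\rho_c(u)\to R_c(0)>h_c(1)+h_c(2)$ as $u\to\infty$. \qed

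\subsection*{A.4.~Proof of Lemma \ref{lem:Sigma}}

Write $D(y):=\rho'(\log y)$ and $W(y):=-\rho''(\log y)$, and define $D_*$ and $W_*$ from $\rho_*$ in the same way. With $x:=a+1/y$, differentiation gives
\begin{gather}
\Sigma_a'(t)=\frac{(ay+1)D(y)-D(x)}{ay},\label{eq:S1}\\
ay^2\,\frac{d}{dy}\Sigma_a'(t)=D(x)-D(y)-(ay+1)W(y)-\frac{W(x)}{ay+1}.\notag
\end{gather}
Hence $\Sigma_a''(t)<0$ whenever
\begin{equation}\label{eq:crit}
(ay+1)W(y)+D(y)\geq D(x).
\end{equation}
If $y\leq\phi_a$, then $x\geq y$, and \eqref{eq:crit} follows from concavity alone. This proves $(i)$, for $\rho$ and for $\rho_*$.

For $(ii)$, let $y\geq\phi_a$ and $Y:=y+1/y$. We have $D(y)=\int_{\log y}^\infty G\,|\rho_*''|\,du$. So Lemma \ref{lem:rho}$(i)$ gives
\begin{equation}\label{eq:comp}
W\geq\rho'(0)W_*,\qquad D\geq\rho'(0)D_*,\qquad \frac{W(y)}{D(y)}\geq\frac{W_*(y)}{D_*(y)}=p(y)\frac{Y+7}{Y+4}.
\end{equation}
Note also that $D(x)\leq\rho'(0)$.

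Suppose first that $a\geq2$. Then $y-1/y\geq2$ and $Y\geq\sqrt8$, and so $(2y+1)(y-1/y)\geq2y^2\geq2Y^2-6$. By \eqref{eq:model},
\[(2y+1)W_*(y)+D_*(y)\geq\frac{(2Y^2-6)(Y+7)+(Y+4)(Y+1)}{2(Y+1)^3}=1+\frac{9Y^2-7Y-40}{2(Y+1)^3}>1 .\]
Together with \eqref{eq:comp}, this gives \eqref{eq:crit}. Thus $\Sigma_a$ is concave on $[t_a,\infty)$, which implies $(ii)$.

Now let $a=1$. If $\phi\leq y\leq\phi^2$, then $Y\leq3$, and \eqref{eq:comp} gives
\[(y+1)\frac{W(y)}{D(y)}\geq\frac{10}7\phi^2p(\phi)=\frac{5\phi}7>1 .\]
The left-hand side of \eqref{eq:crit} is then at least $2D(\phi^2)$. By Lemma \ref{lem:rho}$(ii)$ this is at least $\rho'(0)$, so \eqref{eq:crit} holds. If $y\geq\phi^2$, then $y>5/2$ and
\[(y+1)p(y)\frac{Y+7}{Y+4}-y=\frac{3y^4+y^3-12y^2-9y-1}{(y^2+y+1)(y^2+4y+1)}>0 .\]
The left-hand side of \eqref{eq:crit} then exceeds $(y+1)D(y)$. By \eqref{eq:S1}, inequality \eqref{eq:crit} holds provided that $\Sigma_1'(t)\geq0$.

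We have shown that, on $[t_1,\infty)$, $\Sigma_1''<0$ wherever $\Sigma_1'\geq0$. Also $\Sigma_1'(t_1)=D(\phi)>0$. Hence there is $t^*\in(t_1,\infty]$ such that $\Sigma_1$ is concave on $[t_1,t^*)$ and decreasing on $[t^*,\infty)$. On the first interval the slope in $(ii)$ decreases by concavity. On the second, its numerator decreases to $\lim_{u\to\infty}\rho(u)-2\rho(\log\phi)$, which is positive by Lemma \ref{lem:rho}$(iii)$. So the slope decreases there as well. \qed

\subsection*{A.5.~Proof of Lemma \ref{lem:Q}}

By Lemma \ref{lem:Sigma}$(i)$, $Q_N$ is concave as a function of $\log(Ny+1)$. Its minimum on a closed interval is therefore taken at an endpoint. Since $Q_N(\phi_N)=0$, positivity at a point $y_0$ implies positivity on $[y_0,\phi_N)$. Direct substitution gives the following values, to within $10^{-5}$.
\[
\begin{array}{c|c|r}
N&y&Q_N(y)\\ \hline
2&(1+\sqrt3)/2&0.00140\\
7&9/8&0.00036\\
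8&10/9&0.00132\\
9&11/10&0.00210\\
10&12/11&0.00272\\
11&13/12&0.00321
\end{array}
\qquad
\begin{array}{c|c|r}
N&y&Q_N(y)\\ \hline
3&9/7&0.00083\\
4&11/9&0.00027\\
5&13/11&0.00076\\
6&15/13&0.00154
\end{array}
\qquad
\begin{array}{c|c|r}
N&y&Q_N(y)\\ \hline
3&5/4&-0.00342\\
3&4/3&0.00607\\
3&2&0.03930\\
4&6/5&-0.00326\\
4&4/3&0.01616\\
4&2&0.06359
\end{array}
\]
The second table proves $(ii)$, and the third proves $(iii)$. Since $[\overline{1;2}]=(1+\sqrt3)/2$, the first table and \eqref{eq:vmin} prove $(i)$ for $N=2$ and for $7\leq N\leq11$.

Let $N\geq12$, $y:=\frac{N+2}{N+1}$ and $x:=N+1/y$. It remains to show that
\[Q_N(y)=p(y)+\big(p(x)-p(\phi_N)\big)-\lambda_N\log\frac{Ny+1}{\phi_N}\]
is positive. We estimate the three terms in turn. First,
\[(N+2)p(y)=\frac{(N+2)(2N+3)}{3N^2+9N+7}>\frac23+\frac1{3(N+2)}.\]
Second, $p'(\xi)=(\xi^2+4\xi+1)/(\xi^2+\xi+1)^2\geq\xi^{-2}$ for $\xi\geq2$. Moreover, $x<N+1$ and $x-\phi_N>1-\frac1{N+2}-\frac1N>\frac56$. Thus
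\[(N+2)\big(p(x)-p(\phi_N)\big)>\frac5{6(N+1)}.\]
Third, put $z:=N/(N+1)^2$. From $\phi_N>N+\frac1{N+1}$ we get
\[\log\frac{Ny+1}{\phi_N}<\log\frac{1+z}{1-z}<\frac2{z^{-1}-z}<\frac2{N+2}.\]
Altogether,
\[(N+2)Q_N(y)>\frac23+\frac1{3(N+2)}+\frac5{6(N+1)}-2\lambda_N .\]
For $12\leq N\leq16$ the first three terms sum to more than $0.734$, while $2\lambda_N\leq2\lambda_{12}<0.732$. For $N\geq17$ we have $2\lambda_N\leq2\lambda_{17}<0.662<2/3$. This proves $(i)$. \qed

\end{document}
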